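\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OI}{\mathsf{OI}}
\newcommand{\FI}{\mathsf{FI}}
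\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\colim}{colim}

\title[Noncommutative complex cobordism]{Noncommutative complex cobordism: a bordism theory of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coefficient ring of the Baker--Richter spectrum $M\xi$ is the cobordism ring of quasitoric manifolds with ordered facets, as proposed by Morava and Kitchloo. More generally, $M\xi$ represents the bordism of manifolds whose stable tangent bundle is an ordered sum of line bundles, and every such manifold is bordant to an integer combination of smooth projective toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we identify the manifolds behind the \emph{noncommutative complex cobordism spectrum} $M\xi$ of Baker and Richter \cite{BR08}, which is the Thom spectrum of the loop map $\Omega\Sigma\CP^\infty\to BU$ extending the inclusion of $\CP^\infty$. We show that its coefficient ring $M\xi_*$ consists of the cobordism classes of quasitoric manifolds with ordered facets, and we describe the cobordism relation geometrically.

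Recall that a composition $\alpha=(\alpha_1,\dots,\alpha_r)$ determines the monomial quasisymmetric polynomial $\mathsf M_\alpha=\sum_{i_1<\dots<i_r}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r}$. These are dual to the words $Z_\alpha=Z_{\alpha_1}\cdots Z_{\alpha_r}$ in the ring $\NSym=\ZZ\langle Z_1,Z_2,\dots\rangle$ of noncommutative symmetric functions. Baker and Richter proved that the Hurewicz map
\[
\Phi\colon M\xi_*\longrightarrow H_*(M\xi)=\NSym
\]
is injective, and that its image has finite index in each degree.

In \cite{MK12}, Morava--Kitchloo proposed to interpret $M\xi_*$ as the cobordism of quasitoric manifolds. The stable tangent bundle of an omnioriented quasitoric manifold $M$ is a sum of complex line bundles, one for each facet of the orbit polytope. We call $M$ \emph{ordered} if these are listed as $L_1,\dots,L_m$. Morava and Kitchloo attach to an ordered $M$ a class $[M]\in M\xi_*$ with
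\[
\Phi[M]=\sum_\alpha\Big(\int_M\mathsf M_\alpha(x_1,\dots,x_m)\Big)Z_\alpha,\qquad\text{where } x_i=c_1(L_i).
\]
This is one half of the proposed interpretation. The other half, that these classes exhaust $M\xi_*$, has to our knowledge remained open.

\begin{maintheorem}\label{main:A}
For $n\ge2$, every element of $M\xi_{2n}$ is the class of an ordered quasitoric manifold. In every degree, $M\xi_*$ is spanned over $\ZZ$ by ordered smooth projective toric varieties.
\end{maintheorem}

To describe the cobordism relation, say that a closed manifold is \emph{$m$-split} if it is equipped with complex line bundles $L_1,\dots,L_m$ and a stable isomorphism $TM\cong L_1\oplus\dots\oplus L_m$. Let $\Omega^m_*(X)$ be the bordism group of $m$-split manifolds over a space $X$. Let $\Omega_*^{\mathrm{ord}}(X)$ be the quotient of $\bigoplus_m\Omega^m_*(X)$ in which a trivial line bundle may be inserted anywhere in the list, and let $\Omega_*^{\mathrm{sym}}(X)$ be the further quotient in which the list may be permuted.

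\begin{maintheorem}\label{main:B}
For every space $X$ there are natural isomorphisms
\[
\Omega_*^{\mathrm{ord}}(X)\cong M\xi_*(X)\qquad\text{and}\qquad\Omega_*^{\mathrm{sym}}(X)\cong \MU_*(X).
\]
\end{maintheorem}

This does not follow from the Pontryagin--Thom theorem alone, which only supplies manifolds with a map to $\Omega\Sigma\CP^\infty$. Such a map need not come from a list of line bundles. For example, the loop inverse of $\CP^2\to\Omega\Sigma\CP^\infty$ classifies $1-\mathcal O(1)$, and a splitting of this bundle would have $\int\sum x_i^2=-1$.

Toric varieties generate even if we remember the label of every line bundle. The \emph{volume polynomial} of a split manifold of dimension $2n$ is
\[
\vol_M\coloneqq\frac1{n!}\int_M(t_1x_1+\dots+t_mx_m)^n\in\QQ[t_1,t_2,\dots].
\]
A smooth projective toric variety is \emph{labelled} if its invariant prime divisors carry distinct positive integers. Its volume polynomial then gives the volume of the moment polytope as a function of the positions of the facets. Write $\partial_i=\partial/\partial t_i$ and $\Td\coloneqq\prod_i\partial_i/(1-e^{-\partial_i})$.

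\begin{maintheorem}\label{main:C}
The following are equivalent for a homogeneous $f\in\QQ[t_1,t_2,\dots]$.
\begin{enumerate}
\item $f$ is an integer combination of volume polynomials of labelled smooth projective toric varieties.
\item $f$ is the volume polynomial of a split manifold.
\item $\Td f$ takes integer values at all integer points.
\end{enumerate}
Moreover, split manifolds of the same dimension with the same volume polynomial become bordant after trivial line bundles are appended to their lists.
\end{maintheorem}

Khovanskii and Pukhlikov \cite{KP93} showed that $\Td$ turns the volume of a smooth lattice polytope into its number of lattice points. The implication (3)$\Rightarrow$(1) says that the resulting congruences are the only ones satisfied by all such volume polynomials.

We also obtain noncommutative counterparts of three classical results on $\MU_*$.
\begin{enumerate}
\item The Hattori--Stong theorem lists all congruences among Chern numbers. In Corollary~\ref{cor:HS} we decide which systems of integers are the quasisymmetric numbers of a quasitoric manifold.
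\item Products of toric varieties give a basis of $\MU_*$ indexed by partitions \cite{SU16}. In Theorem~\ref{thm:basis} we give an explicit toric basis of $M\xi_*$ indexed by compositions.
\item Milnor and Novikov showed that $\MU_*$ needs one generator in each positive even dimension. In Theorem~\ref{thm:tor} we count the generators, relations and higher syzygies of $M\xi_*$ at every prime. Over $\ZZ$, the least numbers of generators in dimensions $2,4,6,\dots$ are
\[
1,\ 1,\ 2,\ 3,\ 5,\ 6,\ 9,\ 12,\ \dots.
\]
\end{enumerate}

The paper is organized as follows. Section~\ref{sec:preliminaries} fixes conventions. In Section~\ref{sec:transfer} we use Bott--Samelson resolutions of Grassmannians to pass from complex bordism to split bordism, and we apply this in Sections~\ref{sec:bordism} and~\ref{sec:volume} to prove Theorems~\ref{main:B} and~\ref{main:C}. Theorem~\ref{main:A} is deduced in Section~\ref{sec:quasitoric}. Sections~\ref{sec:basis} and~\ref{sec:tor} concern the ring $M\xi_*$.

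\smallskip

We close the introduction by comparing our results with earlier work. The commutative form of Theorem~\ref{main:A} is due to Buchstaber--Ray \cite{BuRa01} and Buchstaber--Panov--Ray \cite{BPR07}, and we use both their generation theorem and their connected sums. Lifting toric generators of $\MU_*$ to $M\xi_*$ is not enough: already in dimension $6$ their products span a subgroup of index $6$ (Example~\ref{eg:six}).

Bordism of manifolds with split \emph{normal} bundle was studied by Arthan--Bullett \cite{AB82}, and Morava \cite[Appendix]{Mor99} raised the question of its relation to toric manifolds; see Remark~\ref{rem:normal}. Split representatives for classes in $\MU_*$ were constructed by Ochanine--Schwartz \cite{OS85}, Ray \cite{Ray86} and Solomadin \cite{Sol17}. In those results the bordisms need not respect the splitting. The idea of splitting bundles on towers of $\PP^1$-bundles is taken from \cite{Ray86,Sol17}. A description of classes in $M\xi$-theory by split manifolds appears without proof in \cite{Mor19,Mor20}.

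On the algebraic side, Nassau \cite{Nas24} proved that $M\xi$ carries the universal formal group law over noncommutative rings and is a wedge of suspensions of $\MU$. He also showed that $M\xi_*$ is additively the tensor product of a free associative subring with $\MU_*$. Our basis has the same shape as his decomposition. The difference is that his free generators are defined by identities between power series, while ours are differences of two orderings of a product of projective spaces.

\section{Preliminaries}\label{sec:preliminaries}

We work in the stable homotopy category, with sphere spectrum $\Sph$. Homology has integer coefficients. The Thom spectrum of a virtual bundle $\zeta$ over $B$ is written $B^\zeta$. If $B$ is connected and $\zeta$ is complex of rank $0$, then $\pi_0(B^\zeta)=H_0(B^\zeta)=\ZZ$. We call the generator $1$ the \emph{unit}, and we call a map \emph{unital} if it preserves units.

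\subsection{Recollections on $M\xi$}\label{sec:recollections}

Let $\eta=\mathcal O(1)$ on $\CP^\infty$, and set
\[
E\coloneqq(\CP^\infty)^{1-\eta}.
\]
By definition $M\xi$ is the Thom spectrum of the loop map $\Omega\Sigma\CP^\infty\to BU$ extending $\eta-1$. Reversing the suspension coordinate gives a loop automorphism of $\Omega\Sigma\CP^\infty$ which carries this map to the one extending $1-\eta$. We may therefore use the latter as our model for the ring spectrum $M\xi$; this is the tangential model of \cite[\S3]{MK12}. We obtain a unital map $E\to M\xi$, its products
\[
\mu_m\colon E^{\wedge m}\to M\xi,
\]
and a map of ring spectra $\ab\colon M\xi\to\MU$.

Under the Thom isomorphism, $H_*(E)$ has a basis $\beta_0=1,\beta_1,\beta_2,\dots$ dual to the powers of $c_1(\eta)$. Let $Z_i$ and $b_i$ be the images of $\beta_i$ in $H_*(M\xi)$ and $H_*(\MU)$, so that $H_*(\MU)=\Sym\coloneqq\ZZ[b_1,b_2,\dots]$. We set $Z(x)\coloneqq\sum_{i\ge0}Z_ix^i$, where $Z_0=1$ and $x$ is central.

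\begin{fact}[{\cite[\S1, \S7]{BR08}}]\label{fact:BR}
We have $H_*(M\xi)=\NSym=\ZZ\langle Z_1,Z_2,\dots\rangle$. The groups $M\xi_*$ are torsion-free and vanish in odd degrees, so the Hurewicz map $\Phi$ is injective.
\end{fact}

Say that a spectrum \emph{has even cells} if it is a connective CW spectrum of finite type with cells only in even dimensions. Examples are $E^{\wedge m}$, $M\xi$ and $\MU$. We denote periodic complex $K$-theory by $K$.

\begin{fact}\label{fact:even}
Suppose that $Y$ has even cells.
\begin{enumerate}
\item Every homogeneous basis of $H_*(Y)$ lifts to $\pi_*(Y\wedge\MU)$, and any such lift identifies the $\MU$-module $Y\wedge\MU$ with a wedge of even suspensions of $\MU$.
\item The Hurewicz map $\pi_*(Y\wedge\MU)\to K_*(Y\wedge\MU)$ is a split injection of abelian groups.
\end{enumerate}
\end{fact}

Part (1) is the collapse of the Atiyah--Hirzebruch spectral sequence. By (1), part (2) reduces to $Y=\Sph$, where it is the Hattori--Stong theorem \cite{Hat66,Sto65}. See \cite[Part II]{Ada74} for both.

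\subsection{Split manifolds}

A split manifold is stably complex, and in particular oriented. The Pontryagin--Thom theorem \cite[Chapter II]{Sto68} gives
\[
\Omega^m_*(X)=\pi_*(X_+\wedge E^{\wedge m}).
\]
We omit $X$ when it is a point.

Let $\FI$ be the category of the sets $[m]=\{1,\dots,m\}$ for $m\ge0$ and injections, and let $\OI$ be its subcategory of increasing injections. An injection $[m]\to[m']$ acts on split manifolds by relabelling the line bundles and placing trivial bundles at the unused labels. On $E^{\wedge m}$ it permutes the factors and inserts units. Thus
\[
\Omega^{\mathrm{ord}}_*(X)=\colim_{\OI}\Omega^m_*(X)\qquad\text{and}\qquad\Omega^{\mathrm{sym}}_*(X)=\colim_{\FI}\Omega^m_*(X).
\]
We also write $\Omega^\infty_*$ for the colimit of the $\Omega_*^m$ along the inclusions $[m]\subset[m+1]$.

The maps $\mu_m$ are compatible with $\OI$. As $\MU$ is commutative, the maps $\ab\circ\mu_m$ are compatible with $\FI$, and they send a split manifold to its complex bordism class. For an $m$-split manifold $M$ we write $[M]\in M\xi_*$ for its image under $\mu_m$. Then $[M\times M']=[M][M']$ when the lists are concatenated.

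The Hurewicz image of $M$ in $H_*(E^{\wedge m})$ is
\[
\sum_{a_1,\dots,a_m\ge0}\Big(\int_Mx_1^{a_1}\cdots x_m^{a_m}\Big)\beta_{a_1}\otimes\dots\otimes\beta_{a_m}.
\]
Consequently
\begin{equation}\label{eq:Phi}
\Phi[M]=\int_MZ(x_1)\cdots Z(x_m),
\end{equation}
which is the formula in the introduction. Since the Hurewicz map is a rational isomorphism, we also see that $\Omega_*^m$ is torsion in odd degrees and that
\begin{equation}\label{eq:rational}
\vol\colon\Omega^m_{2n}\otimes\QQ\xrightarrow{\ \cong\ }\QQ[t_1,\dots,t_m]_n.
\end{equation}

Similarly, $K_0(E)$ has a basis $\beta^K_0=1,\beta^K_1,\dots$ dual to the powers of $\eta-1$. By the Riemann--Roch theorem for stably complex manifolds, the coefficient of $\beta^K_{a_1}\otimes\dots\otimes\beta^K_{a_m}$ in the $K$-theory Hurewicz image of $M$ is the integer
\begin{equation}\label{eq:K}
\int_M\prod_{i=1}^m\frac{x_i}{1-e^{-x_i}}(e^{x_i}-1)^{a_i}=\big(\Delta_1^{a_1}\cdots\Delta_m^{a_m}\Td\vol_M\big)(0),
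\end{equation}
where $\Delta_i=e^{\partial_i}-1$ is the finite difference in $t_i$.

\subsection{Toric varieties and quasitoric manifolds}\label{sec:toric}

All toric varieties below are smooth and projective. If $D_1,\dots,D_m$ are the invariant prime divisors of such a variety, then its tangent bundle is stably isomorphic to $\bigoplus\mathcal O(D_i)$ as a topological complex bundle. A labelled toric variety is therefore a split manifold, with trivial bundles at the unused labels.

\begin{fact}\label{fact:toric}
The group $\MU_*$ is spanned by toric varieties \cite{BuRa01}. In fact there are toric varieties $X_n$ of complex dimension $n$ with $\MU_*=\ZZ[X_1,X_2,\dots]$ \cite{SU16}.
\end{fact}

For quasitoric manifolds we refer to \cite{DJ91} and \cite[\S7.3]{BP15}. A \emph{quasitoric manifold} is a closed connected $2n$-manifold $M$ with a locally standard action of $(S^1)^n$ whose orbit space is a simple polytope $P$. Over each facet $F_i$ of $P$ lies a submanifold of codimension $2$. We always equip $M$ with an \emph{omniorientation}, meaning an orientation of $M$ and of the normal bundles of these submanifolds. The facet $F_i$ then determines a characteristic vector $\lambda_i\in\ZZ^n$ and an equivariant line bundle $L_i$, and $TM$ is stably isomorphic to $\bigoplus L_i$ compatibly with the orientation.

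The fixed points correspond to the vertices $v=F_{i_1}\cap\dots\cap F_{i_n}$ of $P$. At $v$, the weights $w_{v,1},\dots,w_{v,n}$ of $L_{i_1},\dots,L_{i_n}$ form the basis dual to $\lambda_{i_1},\dots,\lambda_{i_n}$, and the other $L_i$ have weight $0$. The \emph{sign} $\sigma(v)=\pm1$ compares the orientation of $M$ with that of $L_{i_1}\oplus\dots\oplus L_{i_n}$ at $v$.

\begin{fact}[{\cite[\S5]{BPR07}, \cite[\S9.1]{BP15}}]\label{fact:sum}
Let $M$ and $M'$ be quasitoric manifolds of dimension $2n\ge4$ over $P$ and $P'$, and let $v\in P$ and $v'\in P'$ be vertices of opposite signs. Suppose that the facets through $v$ are matched with those through $v'$, and that matched facets have equal characteristic vectors. Then the equivariant connected sum $M\#M'$ is a quasitoric manifold. Its facets are those of $P$ and $P'$ with the matched pairs merged, and its vertices are those of $P$ and $P'$ other than $v$ and $v'$. All characteristic vectors and signs are unchanged.
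\end{fact}

\section{Transfers along Bott--Samelson resolutions}\label{sec:transfer}

In this section we map finite pieces of $\MU$ to smash powers of $E$. Let $\gamma$ be the tautological bundle on the Grassmannian $\Gr(s,\CC^{2s})$ and set
\[
U_s\coloneqq\Gr(s,\CC^{2s})^{\gamma-s}.
\]
Then $\MU$ is the homotopy colimit of a sequence of unital maps $U_1\to U_2\to\cdots$.

\begin{thm}\label{thm:transfer}
For every $s$ there are an integer $k$ and a unital map $\tau_s\colon U_s\to E^{\wedge k}$.
\end{thm}

The proof rests on the following lemma; compare \cite{Ray86,Sol17}. A \emph{$\PP^1$-tower} is a variety obtained from a point by repeatedly projectivizing vector bundles of rank $2$.

\begin{lem}\label{lem:tower}
If $B$ is a $\PP^1$-tower, then every element of $K^0(B)$ has the form $L_1+\dots+L_k+r$, where the $L_i$ are line bundles and $r\in\ZZ$.
\end{lem}

\begin{proof}
Call such elements \emph{split}; they are closed under addition. The claim is clear for a point, so let $B=\PP(V)$ for a bundle $V$ of rank $2$ over a shorter tower $B'$. Let $S\subset V$ be the tautological line bundle on $B$, so that $K^0(B)=K^0(B')\oplus K^0(B')\cdot S$.

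By induction the elements of $K^0(B')$ are split. In particular $-S=V/S+(-V)$ is split, and hence so is $rS$ for every $r\in\ZZ$. It follows that $(L_1+\dots+L_k+r)S=L_1S+\dots+L_kS+rS$ is split, which covers the second summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $G=\Gr(s,\CC^{2s})$. There is a birational morphism $\rho\colon B\to G$ from a $\PP^1$-tower. Indeed, the Schubert variety of the complete flag variety indexed by the longest minimal coset representative maps birationally onto $G$, and we take $B$ to be a Bott--Samelson resolution of it \cite{Dem74}. Each stage of $B$ is the projectivization of a rank $2$ subquotient of a tautological flag.

Embed $B$ in $G\times\RR^N$ over $\rho$ and collapse onto a tubular neighborhood. After twisting by $\gamma-s$, this gives a map
\[
\rho^!\colon U_s\to B^\zeta,\qquad\text{where }\zeta=\rho^*(\gamma-s)+\rho^*TG-TB.
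\]
The complex virtual bundle $\zeta$ has rank $0$. Under the Thom isomorphisms $\rho^!$ induces the Gysin map in homology, which on $H_0$ is multiplication by $\deg\rho=1$. Hence $\rho^!$ is unital.

Applying Lemma~\ref{lem:tower} to $-\zeta$, we may write $\zeta=\sum_{i=1}^k(1-L_i)$. The map $B\to(\CP^\infty)^k$ classifying the $L_i$ induces a unital map $B^\zeta\to E^{\wedge k}$, and we let $\tau_s$ be its composite with $\rho^!$.
\end{proof}

\begin{cor}\label{cor:descent}
Suppose that $Y$ has even cells and let $a\in\pi_d(Y)$.
\begin{enumerate}
\item If $a$ is torsion, then $a\wedge1=0$ in $\pi_d(Y\wedge E^{\wedge k})$ for some $k$.
\item If the image of $a$ in $K_d(Y)$ is divisible by an integer $\ell$, then $a\wedge1$ is divisible by $\ell$ in $\pi_d(Y\wedge E^{\wedge k})$ for some $k$.
\end{enumerate}
\end{cor}

\begin{proof}
With $\MU$ in place of $E^{\wedge k}$, the two conclusions follow from the two parts of Fact~\ref{fact:even}. Since $\pi_d(Y\wedge\MU)=\colim_s\pi_d(Y\wedge U_s)$, they hold with $U_s$ in place of $E^{\wedge k}$ once $s$ is large. Now apply $\tau_s$.
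\end{proof}

\section{The bordism theory represented by $M\xi$}\label{sec:bordism}

We now prove both parts of Theorem~\ref{main:B} at once. Let $(\mathsf C,R,\nu_m)$ be either $(\OI,M\xi,\mu_m)$ or $(\FI,\MU,\ab\circ\mu_m)$, and fix a space $X$. For any spectrum $U$, the maps $\nu_m$ induce a homomorphism
\[
\theta_U\colon\ F(U)\coloneqq\colim_{[m]\in\mathsf C}\pi_*(X_+\wedge E^{\wedge m}\wedge U)\longrightarrow G(U)\coloneqq\pi_*(X_+\wedge R\wedge U).
\]
We must show that $\theta_\Sph$ is an isomorphism. We begin with an easier case.

\begin{lem}\label{lem:thetaMU}
The map $\theta_{\MU}$ is an isomorphism.
\end{lem}

\begin{proof}
Lift each $\beta_i$ to $\tilde\beta_i\in\pi_{2i}(E\wedge\MU)$, taking $\tilde\beta_0$ to be the unit. By Fact~\ref{fact:even}, $E^{\wedge m}\wedge\MU$ is the free $\MU$-module on the products $\tilde\beta_a=\tilde\beta_{a_1}\cdots\tilde\beta_{a_m}$ for $a\in\ZZ_{\ge0}^m$. An injection takes basis elements to basis elements, by moving the entries of $a$ and inserting zeros. Therefore $F(\MU)$ is a direct sum of shifted copies of $\MU_*(X)$, indexed by the colimit of the sets $\ZZ_{\ge0}^m$. This colimit is the set of compositions if $\mathsf C=\OI$, and the set of partitions if $\mathsf C=\FI$.

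As $a$ runs over compositions, respectively partitions, the elements $\nu_m(\tilde\beta_a)$ lift the monomial basis of $H_*(R)$. By Fact~\ref{fact:even} they form a basis of $R\wedge\MU$. So $G(\MU)$ is the same direct sum, and $\theta_\MU$ matches the summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Fix $s$, and let $\tau_s\colon U_s\to E^{\wedge k}$ be as in Theorem~\ref{thm:transfer}. The maps
\[
1\wedge\tau_s\colon E^{\wedge m}\wedge U_s\to E^{\wedge(m+k)}
\]
intertwine a morphism $\phi$ of $\mathsf C$ with the morphism $\phi\sqcup\mathrm{id}_{[k]}$, so they induce a map $F(U_s)\to F(\Sph)$. Right multiplication by $\nu_k\tau_s\colon U_s\to R$ induces a map $G(U_s)\to G(\Sph)$. Together with the unit of $U_s$, these give a commutative diagram
\[
\begin{tikzcd}
F(\Sph)\ar[r]\ar[d,"\theta_\Sph"]&F(U_s)\ar[r]\ar[d,"\theta_{U_s}"]&F(\Sph)\ar[d,"\theta_\Sph"]\\
G(\Sph)\ar[r]&G(U_s)\ar[r]&G(\Sph).
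\end{tikzcd}
\]
Because $\tau_s$ is unital, both rows compose to the identity: the top row appends $k$ trivial line bundles, and the bottom row multiplies by $1$.

We have $F(\MU)=\colim_sF(U_s)$ and $G(\MU)=\colim_sG(U_s)$. If $\theta_\Sph(a)=0$, then by Lemma~\ref{lem:thetaMU} the image of $a$ in some $F(U_s)$ is zero, and the top row gives $a=0$. If $b\in G(\Sph)$, then by the same lemma its image in some $G(U_s)$ lies in the image of $\theta_{U_s}$, and the right square shows that $b$ lies in the image of $\theta_\Sph$.
\end{proof}

\section{Volume polynomials of split manifolds}\label{sec:volume}

This section proves Theorem~\ref{main:C}. Let $\Lambda_n$ be the group of homogeneous $f\in\QQ[t_1,t_2,\dots]$ of degree $n$ for which $\Td f$ is integer-valued. Let $T_n$ be the $\ZZ$-span of the volume polynomials of labelled toric varieties of complex dimension $n$. Both groups are stable under permutations of the variables.

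\subsection{Characterization by the Todd operator}

\begin{prop}\label{prop:vol}
The map $\vol$ is an isomorphism $\Omega^\infty_{2n}\to\Lambda_n$, and $\Omega^\infty_{2n+1}=0$.
\end{prop}

\begin{proof}
A polynomial is integer-valued exactly when all of its iterated differences at $0$ are integers, so $\vol$ takes values in $\Lambda_n$ by \eqref{eq:K}. An element of $\Omega^m_*$ which has odd degree or zero volume polynomial is torsion, and it vanishes in some $\Omega_*^{m+k}$ by Corollary~\ref{cor:descent}(1).

It remains to prove surjectivity. Let $f\in\Lambda_n$ involve only $t_1,\dots,t_m$. By \eqref{eq:rational} there are $\ell\ge1$ and $a\in\Omega^m_{2n}$ with $\vol_a=\ell f$. By \eqref{eq:K}, the image of $a$ in $K_{2n}(E^{\wedge m})$ is divisible by $\ell$. Corollary~\ref{cor:descent}(2) gives $a=\ell a'$ in some $\Omega^{m+k}_{2n}$, and then $\vol_{a'}=f$.
\end{proof}

\subsection{Reduction to toric varieties}

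Proposition~\ref{prop:vol} shows that $T_n\subseteq\Lambda_n$. For the reverse inclusion, we first show that the labels are immaterial modulo $T_n$.

\begin{lem}\label{lem:relabel}
Suppose that $T_r=\Lambda_r$ for all $r<n$. Then every permutation of the variables acts trivially on $\Lambda_n/T_n$.
\end{lem}

\begin{proof}
Let $i\ne j$, and suppose that $f\in\Lambda_n$ does not involve $t_j$. We claim that $f$ is congruent modulo $T_n$ to a polynomial involving neither $t_i$ nor $t_j$. We use induction on the degree $d$ of $f$ in $t_i$, the case $d=0$ being clear.

For $d\ge1$ set $g=\partial_i^df$, which involves neither $t_i$ nor $t_j$. As $\Td f$ has degree at most $d$ in $t_i$, we have
\[
\Td g=\partial_i^d\Td f=\Delta_i^d\Td f,
\]
and this is integer-valued. Hence $g\in\Lambda_{n-d}=T_{n-d}$, say $g=\sum_Vc_V\vol_V$. Exchanging $i$ with a large unused label fixes $g$, so we may assume that no $V$ uses the label $i$. Choose distinct labels $l_1,\dots,l_d$ which differ from $i$ and $j$ and are used by no $V$. Label the divisors of $\CP^d$ by $i,l_1,\dots,l_d$. Then
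\[
h\coloneqq\frac{(t_i+t_{l_1}+\dots+t_{l_d})^d}{d!}\,g=\sum_Vc_V\vol_{\CP^d\times V}
\]
lies in $T_n$. The polynomial $f-h\in\Lambda_n$ does not involve $t_j$ and has degree less than $d$ in $t_i$. This proves the claim.

By the claim, the transposition $(i\,j)$ fixes the class of $f$ whenever $f$ does not involve $t_j$. Any renaming of the variables of $f$ is a sequence of such moves: first move the variables one at a time to large unused labels, and then move them to their targets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
By Proposition~\ref{prop:vol}, it suffices to show that $T_n=\Lambda_n$. We use induction on $n$, starting from $T_0=\ZZ=\Lambda_0$. By Lemma~\ref{lem:relabel}, the maps $\vol\colon\Omega^m_{2n}\to\Lambda_n/T_n$ are compatible with all injections. Theorem~\ref{main:B} therefore gives a homomorphism
\[
\MU_{2n}\cong\Omega^{\mathrm{sym}}_{2n}\longrightarrow\Lambda_n/T_n,
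\]
which is surjective by Proposition~\ref{prop:vol}. It vanishes on every toric variety, so it is zero by Fact~\ref{fact:toric}.
\end{proof}

\begin{rem}\label{rem:normal}
Morava \cite[Appendix, \S5]{Mor99} collected the numbers $\int_Mx_1^{a_1}\cdots x_m^{a_m}$ of a toric manifold, and asked whether a toric manifold naturally defines a class in normally split bordism. Such a class cannot in general have these numbers. For $\CP^2$ it would be a $4$-manifold with stable normal bundle $L_1\oplus L_2\oplus L_3$ and all $\int x_ix_j=1$, whose Todd genus would be $(9+6)/12$.
\end{rem}

\section{Quasitoric representatives in $M\xi_*$}\label{sec:quasitoric}

To deduce Theorem~\ref{main:A}, we check that the connected sum argument of \cite{BPR07} can be made to respect orderings.

\begin{lem}\label{lem:subgroup}
For $n\ge2$, the classes of ordered quasitoric manifolds form a subgroup of $M\xi_{2n}$.
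\end{lem}

\begin{proof}
By Fact~\ref{fact:BR} we may compute with $\Phi$. Let $M$ be ordered, and at each vertex $v$ list the facets $F_{i_1},\dots,F_{i_n}$ through $v$ in increasing order. Applying the localization formula \cite{AtBo84} to \eqref{eq:Phi} and using $Z(0)=1$, we get
\begin{equation}\label{eq:localization}
\Phi[M]=\sum_v\sigma(v)\,\frac{\big(Z(w_{v,1})\cdots Z(w_{v,n})\big)_n}{w_{v,1}\cdots w_{v,n}},
\end{equation}
where $(\,\cdot\,)_n$ denotes the part of degree $n$ in the weights. The term at $v$ is $\sigma(v)$ times a function of the ordered basis $(\lambda_{i_1},\dots,\lambda_{i_n})$.

Suppose that $M$ and $M'$ have vertices $v$ and $v'$ of opposite signs. Match the facets through $v$ with those through $v'$ in increasing order. After twisting the action on $M'$ by an automorphism of the torus, which changes neither $[M']$ nor any sign, matched facets have equal characteristic vectors. Form $M\#M'$ as in Fact~\ref{fact:sum}. The two total orders agree on the merged facets, so they extend to a total order on all facets of $M\#M'$. The terms of \eqref{eq:localization} at $v$ and $v'$ cancel, and the remaining terms are those of $M\#M'$. Thus $[M\#M']=[M]+[M']$.

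Next, omniorient $S^2$ so that its two fixed points have opposite signs. Then $x_1+x_2=0$, so $[S^2]=0$. The product $Q=(S^2)^n$ with the concatenated order has $[Q]=0$, and it has $2^{n-1}\ge2$ vertices of each sign. For any $M$ we can therefore form $M\#Q$, which has class $[M]$ and vertices of both signs. For any $M'$ we can then form $(M\#Q)\#M'$, which has class $[M]+[M']$. Finally, reversing the orientation of $M$ while keeping the $L_i$ replaces $[M]$ by $-[M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
The map $\Omega^\infty_*\to M\xi_*$ is surjective by Theorem~\ref{main:B}, and its source is spanned by labelled toric varieties by Theorem~\ref{main:C} and Proposition~\ref{prop:vol}. The image of a labelled toric variety is the class of the same variety with its divisors ordered by their labels. This proves the second assertion, and the first follows by Lemma~\ref{lem:subgroup}.
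\end{proof}

The hypothesis $n\ge2$ is needed, since $S^2$ represents only $0$ and $\pm[\CP^1]$.

We can now list all relations among quasisymmetric numbers. Let $\kappa$ be the ungraded ring endomorphism of $\NSym\otimes\QQ$ defined by
\[
\sum_{i\ge0}\kappa(Z_i)x^i=\frac{x}{1-e^{-x}}\,Z(e^x-1).
\]

\begin{cor}\label{cor:HS}
Let $n\ge2$, and let $a_\alpha$ be an integer for each composition $\alpha$ of $n$. There is an ordered quasitoric $2n$-manifold $M$ with $\int_M\mathsf M_\alpha=a_\alpha$ for all $\alpha$ if and only if $\kappa(\sum a_\alpha Z_\alpha)$ has integer coefficients.
\end{cor}

\begin{proof}
By the collapse of the Atiyah--Hirzebruch spectral sequence, the words in the images of $\beta^K_1,\beta_2^K,\dots$ form a basis of $K_0(M\xi)$. Use it to identify $K_0(M\xi)$ with $\NSym$. By \eqref{eq:Phi} and \eqref{eq:K}, the $K$-theory Hurewicz image of $[M]$ is $\kappa(\Phi[M])$, which proves necessity.

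Conversely, let $a=\sum a_\alpha Z_\alpha$ have $\kappa(a)\in\NSym$. By Theorem~\ref{main:A} we have $\ell a=\Phi[M]$ for some $\ell\ge1$ and some ordered quasitoric $M$. By Corollary~\ref{cor:descent}(2), $[M]\wedge1$ is divisible by $\ell$ in some $\pi_{2n}(M\xi\wedge E^{\wedge k})$. Multiplying into $M\xi$ shows that $[M]$ is divisible by $\ell$. So $a$ lies in the image of $\Phi$, and Theorem~\ref{main:A} applies again.
\end{proof}

\begin{eg}
We have $\kappa(Z_1)=Z_1+\frac12$ and $\kappa(Z_2)=Z_2+Z_1+\frac1{12}$. For $n=2$ the only condition is Noether's congruence $a_2+3a_{11}\equiv0\pmod{12}$. For $c=Z_2Z_1-Z_1Z_2$ we have $\kappa(c)=c$ and $\kappa(cZ_1)=cZ_1+\frac12c$. Thus $c$ and $2cZ_1$ are realized by quasitoric manifolds. The element $cZ_1$ is not, although its ordinary Chern numbers all vanish.
\end{eg}

\section{The toric basis of $M\xi_*$}\label{sec:basis}

In this section we make Theorem~\ref{main:A} explicit. A \emph{block} is a composition $w=(k_1,\dots,k_r)$ with $r\ge2$ and
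\[
k_1\le\dots\le k_{r-1}>k_r.
\]
We write $|w|$ for its sum and $w^\uparrow$ for its weakly increasing rearrangement. By repeatedly cutting just after the first descent, every composition factors uniquely as a sequence of blocks followed by a weakly increasing composition, where either part may be empty.

\begin{defn}
For a block $w=(k_1,\dots,k_r)$, let $P_w$ be $\CP^{k_1}\times\dots\times\CP^{k_r}$ with the following order on its divisors: first one divisor from each factor, from left to right, and then the remaining divisors factor by factor. Let $P'_w$ be obtained from $P_w$ by stably sorting the first $r$ divisors by the dimensions of their factors. We set
\[
c_w\coloneqq[P_w]-[P'_w]\in M\xi_{2|w|}.
\]
\end{defn}

Fix toric varieties $X_n$ as in Fact~\ref{fact:toric}, and order their divisors arbitrarily.

\begin{thm}\label{thm:basis}
The $c_w$ form a basis of the kernel of $\ab$ as a right $M\xi_*$-module, so that there is an exact sequence
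\begin{equation}\label{eq:exact}
0\longrightarrow\bigoplus_wc_w\,M\xi_*\longrightarrow M\xi_*\xrightarrow{\ \ab\ }\MU_*\longrightarrow0.
\end{equation}
The products $c_{w_1}\cdots c_{w_l}[X_{n_1}]\cdots[X_{n_r}]$, where the $w_i$ are blocks and $n_1\le\dots\le n_r$, form a $\ZZ$-basis of $M\xi_*$.
\end{thm}

We first prove the corresponding statement in homology. Let $I$ be the kernel of $\NSym\to\Sym$, and let $\NSym_+$ be the ideal of elements with no constant term.

\begin{lem}\label{lem:ideal}
The $\Phi(c_w)$ form a basis of $I$ as a right $\NSym$-module.
\end{lem}

\begin{proof}
A composition which is not weakly increasing is uniquely a concatenation $wu$ with $w$ a block, and $w^\uparrow u$ has fewer inversions than $wu$. Hence every word is congruent to its increasing rearrangement modulo the right ideal generated by the $Z_w-Z_{w^\uparrow}$. This right ideal is therefore $I$.

Let $\pi$ be the permutation which sorts $w=(k_1,\dots,k_r)$. By \eqref{eq:Phi}, $\Phi(c_w)$ is the coefficient of $y_1^{k_1}\cdots y_r^{k_r}$ in
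\[
\big(Z(y_1)\cdots Z(y_r)-Z(y_{\pi(1)})\cdots Z(y_{\pi(r)})\big)\cdot Z(y_1)^{k_1}\cdots Z(y_r)^{k_r}.
\]
All coefficients of the first factor lie in $I$, and the second factor is congruent to $1$ modulo $\NSym_+$. Thus
\[
\Phi(c_w)\equiv Z_w-Z_{w^\uparrow}\pmod{I\cdot\NSym_+},
\]
and by induction on degree the $\Phi(c_w)$ also generate $I$.

We now have a surjection onto $I$ from the free right module on the blocks. In dimension $2n$ both sides are free abelian groups, of rank equal to the number of compositions of $n$ which are not weakly increasing. The surjection is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Left multiplication by the $c_w$ defines a map
\[
c\colon\bigvee_w\Sigma^{2|w|}M\xi\longrightarrow M\xi.
\]
We have $\ab(c_w)=0$ because $P_w$ and $P'_w$ are the same variety. As $\ab$ is a map of ring spectra, $\ab\circ\,c$ is null, and $\ab$ factors through the cofiber of $c$. By Lemma~\ref{lem:ideal}, the resulting map from the cofiber to $\MU$ is an isomorphism in homology. Both spectra are connective, so it is an equivalence. The homotopy groups of $M\xi$ and $\MU$ lie in even degrees, and so the long exact sequence of the cofibration reduces to \eqref{eq:exact}.

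The products $[X_{n_1}]\cdots[X_{n_r}]$ lift a basis of $\MU_*$, and the last assertion follows from \eqref{eq:exact} by induction on degree.
\end{proof}

This argument does not use Theorems~\ref{main:B} and~\ref{main:C}, so it gives a second proof that toric varieties span $M\xi_*$.

\begin{eg}\label{eg:six}
Take $X_1=\CP^1$ and $X_2=\CP^2$. Then
\[
\Phi[X_1]=2Z_1,\qquad\Phi[X_2]=3Z_2+3Z_1^2,\qquad\Phi(c_{21})=Z_2Z_1-Z_1Z_2.
\]
Our basis of $M\xi_6$ consists of $[X_1]^3$, $[X_1][X_2]$, $[X_3]$ and $c_{21}$. Since
\[
[X_2][X_1]-[X_1][X_2]=6c_{21},
\]
the words in the $[X_n]$ span a subgroup of index $6$.
\end{eg}

\section{Generators and relations for $M\xi_*$}\label{sec:tor}

The elements $c_w$ and $[X_n]$ generate $M\xi_*$ as a ring, but not minimally. In this section we grade all rings by half the dimension. For a prime $p$, let $d_p(n)$ be the number of partitions of $n$ into parts of the form $p^i-1$ with $i\ge1$. Set
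\[
D_p(q)\coloneqq\sum_{n\ge0}d_p(n)q^n\qquad\text{and}\qquad k_p(q)\coloneqq1-\frac{1-2q}{1-q}\,D_p(q).
\]

\begin{thm}\label{thm:tor}
For every prime $p$ we have
\[
\sum_{s,n\ge0}\dim_{\FF_p}\Tor_s^{M\xi_*}(\ZZ,\FF_p)_n\;u^sq^n=\big(1+u\,k_p(q)\big)\prod_{i\ge1}\big(1+uq^{p^i-1}\big).
\]
\end{thm}

Since $M\xi_*$ is torsion-free, these are also the groups $\Tor(\FF_p,\FF_p)$ over the connected algebra $M\xi_*\otimes\FF_p$. The coefficients of $u$ and $u^2$ therefore count the generators and relations in a minimal presentation of that algebra. We also see that $M\xi_*$ has infinite global dimension, although it is rationally a free algebra.

For the proof, write $R=M\xi_*$, $A=\MU_*$, $N=\NSym\otimes\FF_p$ and $S=\Sym\otimes\FF_p$. The Hurewicz maps make $N$ a left $R$-module and $S$ an $A$-module.

\begin{lem}\label{lem:torN}
There is a graded quotient ring $D$ of $S$ with Hilbert series $D_p(q)$ such that
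\[
\Tor^R(\ZZ,N)\cong\Lambda\otimes D,
\]
where $\Lambda$ is an exterior algebra with one generator of homological degree $1$ and internal degree $p^i-1$ for each $i\ge1$. Right multiplication by $Z_j$ on $N$ induces multiplication by $b_j$ on $D$.
\end{lem}

\begin{proof}
The sequence \eqref{eq:exact} is a free resolution of the right $R$-module $A$. Tensoring it with $N$ gives the reduction modulo $p$ of the inclusion $I\to\NSym$, by Lemma~\ref{lem:ideal}. This reduction is injective because $\Sym$ is torsion-free. Hence $A\otimes_RN=S$ and $\Tor^R_s(A,N)=0$ for $s>0$. So $A\otimes_R-$ takes a free resolution of $N$ over $R$ to a free resolution of $S$ over $A$, and
\[
\Tor^R(\ZZ,N)\cong\Tor^A(\ZZ,S),
\]
with $Z_j$ acting as $b_j$.

To compute the right side we may localize $A$ at $p$. For $y\in\MU_{2n}$ let $s_n(y)$ be the coefficient of $b_n$ in its Hurewicz image. By the Milnor--Novikov criterion \cite[Chapter VII]{Sto68}, elements $y_n\in\MU_{2n}$ are polynomial generators of $A_{(p)}$ exactly when $s_n(y_n)$ has $p$-adic valuation $1$ for $n=p^i-1$ and valuation $0$ otherwise. For $n=p^i-1$ we may take $y_n$ to be a smooth hypersurface of degree $p$ in $\CP^{n+1}$, since it has $s_n=p(n+2-p^n)$. All of its Chern numbers are divisible by $p$, so it maps to $0$ in $S$.

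The images of the other $y_n$, together with the $b_{p^i-1}$, are polynomial generators of $S$. In particular these images form a regular sequence, and the quotient $D$ of $S$ by them has Hilbert series $D_p(q)$. The Koszul complex on all the $y_n$, which computes $\Tor^A(\ZZ,S)$, thus has homology $\Lambda\otimes D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Let $V$ be the $\FF_p$-span of $Z_1,Z_2,\dots$. Multiplication gives an exact sequence of left $R$-modules
\[
0\longrightarrow N\otimes V\longrightarrow N\longrightarrow\FF_p\longrightarrow0.
\]
By Lemma~\ref{lem:torN}, its first map induces $\mathrm{id}_\Lambda\otimes\delta$ on $\Tor^R(\ZZ,-)$, where $\delta\colon D\otimes V\to D$ sends $f\otimes Z_j$ to $fb_j$. The cokernel of $\delta$ is $\FF_p$, so its kernel has Hilbert series
\[
\frac{q}{1-q}D_p(q)-D_p(q)+1=k_p(q).
\]
The long exact sequence exhibits $\Tor_s^R(\ZZ,\FF_p)$ as an extension of $\Lambda_{s-1}\otimes\ker\delta$ by $\Lambda_s$, which gives the formula.
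\end{proof}

Let $\epsilon_p(n)$ be $1$ if $n+1$ is a power of $p$, and $0$ otherwise.

\begin{cor}
For $n\ge1$, the least number of elements of dimension $2n$ in a homogeneous generating set of the ring $M\xi_*$ is
\[
\epsilon_2(n)-d_2(n)+\sum_{0\le j<n}d_2(j).
\]
\end{cor}

\begin{proof}
We want the least number of generators of the finitely generated abelian group $(R_+/R_+^2)_n$, where $R_+$ is the ideal of elements of positive degree. As $(R_+/R_+^2)\otimes\FF_p=\Tor_1^R(\ZZ,\FF_p)$, Theorem~\ref{thm:tor} shows that this number is the maximum over all primes $p$ of
\[
g_p(n)\coloneqq\epsilon_p(n)-d_p(n)+\sum_{j<n}d_p(j).
\]
Let $p$ be odd. Replacing each part $p^i-1$ by $2^i-1$ at least halves the size of a partition. Since $\epsilon_p(n)\le d_p(n)$, this gives $g_p(n)\le\sum_{j<n/2}d_2(j)$. On the other hand, deleting a smallest part from a partition with at least two parts shows that $d_2(n)-\epsilon_2(n)\le\sum_{n/2\le j<n}d_2(j)$. Hence $g_2(n)\ge\sum_{j<n/2}d_2(j)$, and the maximum is attained at $p=2$.
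\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada74}
J.~F. Adams.
\newblock {\em Stable homotopy and generalised homology}.
\newblock University of Chicago Press, 1974.

\bibitem{AB82}
R.~D. Arthan and S.~R. Bullett.
\newblock The homology of $MO(1)^{\wedge\infty}$ and $MU(1)^{\wedge\infty}$.
\newblock {\em J. Pure Appl. Algebra}, 26:229--234, 1982.

\bibitem{AtBo84}
M.~F. Atiyah and R.~Bott.
\newblock The moment map and equivariant cohomology.
\newblock {\em Topology}, 23:1--28, 1984.

\bibitem{BR08}
A.~Baker and B.~Richter.
\newblock Quasisymmetric functions from a topological point of view.
\newblock {\em Math. Scand.}, 103:208--242, 2008.

\bibitem{BP15}
V.~M. Buchstaber and T.~E. Panov.
\newblock {\em Toric topology}, volume 204 of {\em Mathematical Surveys and Monographs}.
\newblock Amer. Math. Soc., 2015.

\bibitem{BPR07}
V.~M. Buchstaber, T.~E. Panov, and N.~Ray.
\newblock Spaces of polytopes and cobordism of quasitoric manifolds.
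\newblock {\em Mosc. Math. J.}, 7(2):219--242, 2007.

\bibitem{BuRa01}
V.~M. Buchstaber and N.~Ray.
\newblock Tangential structures on toric manifolds, and connected sums of polytopes.
\newblock {\em Int. Math. Res. Not.}, (4):193--219, 2001.

\bibitem{DJ91}
M.~W. Davis and T.~Januszkiewicz.
\newblock Convex polytopes, Coxeter orbifolds and torus actions.
\newblock {\em Duke Math. J.}, 62:417--451, 1991.

\bibitem{Dem74}
M.~Demazure.
\newblock D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 7:53--88, 1974.

\bibitem{Hat66}
A.~Hattori.
\newblock Integral characteristic numbers for weakly almost complex manifolds.
\newblock {\em Topology}, 5:259--280, 1966.

\bibitem{KP93}
A.~G. Khovanskii and A.~V. Pukhlikov.
\newblock A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes.
\newblock {\em St. Petersburg Math. J.}, 4:789--812, 1993.

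\bibitem{Mor99}
J.~Morava.
\newblock Cobordism of symplectic manifolds and asymptotic expansions, 1999, arXiv:math/9908070.

\bibitem{Mor19}
J.~Morava.
\newblock Topological invariants of some chemical reaction networks, 2019, arXiv:1910.12609.

\bibitem{Mor20}
J.~Morava.
\newblock Renormalization groupoids in algebraic topology, 2020, arXiv:2007.16155.

\bibitem{MK12}
J.~Morava and N.~Kitchloo.
\newblock The Baker--Richter spectrum as cobordism of quasitoric manifolds, 2012, arXiv:1201.3127.

\bibitem{Nas24}
C.~Nassau.
\newblock Formal groups over non-commutative rings, 2024, arXiv:2406.14247.

\bibitem{OS85}
S.~Ochanine and L.~Schwartz.
\newblock Une remarque sur les g\'en\'erateurs du cobordisme complexe.
\newblock {\em Math. Z.}, 190:543--557, 1985.

\bibitem{Ray86}
N.~Ray.
\newblock On a construction in bordism theory.
\newblock {\em Proc. Edinburgh Math. Soc. (2)}, 29:413--422, 1986.

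\bibitem{Sol17}
G.~Solomadin.
\newblock Quasitoric totally normally split representatives in unitary cobordism ring, 2017, arXiv:1704.07403.

\bibitem{SU16}
G.~Solomadin and Y.~Ustinovskiy.
\newblock Projective toric polynomial generators in the unitary cobordism ring.
\newblock {\em Sb. Math.}, 207(11):1601--1624, 2016.

\bibitem{Sto65}
R.~E. Stong.
\newblock Relations among characteristic numbers. I.
\newblock {\em Topology}, 4:267--281, 1965.

\bibitem{Sto68}
R.~E. Stong.
\newblock {\em Notes on cobordism theory}.
\newblock Princeton University Press, 1968.

\end{thebibliography}

\end{document}
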